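# The Leray–Serre spectral sequence for symplectic homology over an arbitrary closed base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oancea constructed a Leray–Serre spectral sequence for the symplectic homology of a negative symplectic fibration with monotone total space and symplectically aspherical base. We construct it over an arbitrary closed symplectic base, for semipositive total spaces, and prove convergence in three situations. For exact fibrations and short action windows we also remove negativity and semipositivity. We deduce a vanishing theorem and new cases of the Weinstein conjecture.

## 1. Introduction

### Setting

Let $(B^{2n},\beta)$ be a closed connected symplectic manifold, and fix a compatible almost complex structure $J_B$. Let $\hbar_B\in(0,\infty]$ be the least area of a nonconstant $J_B$-holomorphic sphere.

A *convex fibration* is a compact fibre bundle $F\to E\xrightarrow{\pi}B$ with the following structure:

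- a closed 2-form $\Omega$, nondegenerate on the fibres, whose horizontal distribution $\mathrm{Hor}=(\ker d\pi)^{\Omega}$ is tangent to $\partial E$;
- a vertical, outward pointing vector field $Z$ near $\partial E$ with $L_Z\Omega=\Omega$.

This is [O, Definition 2.1] without the negativity condition. Put $\alpha=\iota_Z\Omega|_{\partial E}$ and $\omega=\pi^*\beta+\varepsilon\Omega$. We lift $J_B$ to $\mathrm{Hor}$, and always take $\varepsilon>0$ small enough that
$$\omega(\xi,J_B\xi)\ge\tfrac12|\xi|_B^2\qquad(\xi\in \mathrm{Hor}).\tag{1}$$

We call $E$ *negative* if there is a constant $C$ such that, along $\partial E$,
$$d\alpha(w,J_Bw+\xi)\ge -C|\xi|_B^2\qquad(w,\xi\in\mathrm{Hor}).\tag{2}$$
Oancea requires $d\alpha(w,J'w)\ge0$ for all compatible $J'$ near $J_B$. This implies (2). Indeed, for some $c>0$, the vector $J_Bw+\xi$ has the form $J'w$ whenever $|\xi|\le c|w|$, and (2) is trivial when $|w|\le|\xi|/c$.

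We call $E$:

- *exact* if $\iota_Z\Omega$ extends to a primitive of $\Omega$ on $E$;
- *monotone* if $\omega$ is a nonnegative multiple of $c_1$ on $\pi_2(E)$;
- *semipositive* if no $A\in\pi_2(E)$ has $\omega(A)>0$ and $2-\frac12\dim E\le c_1(A)<0$.

Monotone total spaces, and those with $c_1=0$, are semipositive.

### Previous results

Oancea [O, Theorem A] constructs a spectral sequence converging to the symplectic (co)homology of $E$ in an action window. Its second page is the (co)homology of $B$ with coefficients in the symplectic (co)homology of $F$. He assumes that $E$ is negative and monotone and that $\beta|_{\pi_2(B)}=0$. He leaves open even the case of a monotone base.

Ritter [R] showed that $\mathcal O(-1)\to\mathbb{CP}^m$ has nonzero symplectic cohomology, although its fibre has none. So Theorem A becomes false if asphericity is simply deleted.

Over bases with spheres there are computations for negative line and vector bundles and related circle bundles [R, V, AK, JK]. In particular, Venkatesh [V] shows that completed symplectic cohomology vanishes for small disc bundles in monotone negative line bundles. The spectral sequences of [Mc, Kr, Sch] concern, respectively, Lefschetz fibrations, domains in cotangent bundles and Lagrangian Floer theory. I know of no previous result for general fibres over a base with spheres.

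### Results

We use homology, with coefficients in any commutative ring. For a window $I=[a,b)$, Section 2 defines $SH^I_*(E)$ and a local system $\mathcal S^I_*=\bigoplus_\sigma\mathcal S_*^{I,\sigma}$ on $B$. Its stalk is the symplectic homology of the fibre, with orbits capped in $E$. The number $\sigma$ is the $\pi^*\beta$-area of the capping.

For example, if $E$ is exact and $F$ is simply connected with $c_1(F)=0$, the stalk is
$$\mathcal S^I_q=\bigoplus_{A\in\pi_2(E)/(\ker\beta\,\cap\,\ker c_1)}SH^{(I-\beta(A))/\varepsilon}_{q-2c_1(A)}(F,\Omega).$$
The quantum variables of the base thus enter through $\mathcal S^I$.

**Theorem 1.** *Let $E$ be a convex fibration over any closed symplectic manifold $B$. Assume one of the following.*

- **(N)** *$E$ is negative and semipositive. If $a=-\infty$, then $E$ is also monotone.*
- **(L)** *$E$ is exact, $\varepsilon\le\varepsilon_0$ and $b-a<\ell$. The positive constants $\varepsilon_0$ and $\ell\le \hbar_B/16$ do not depend on $\varepsilon$.*

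*Then $SH^I_*(E)$ is the homology of an exhaustively filtered complex whose spectral sequence has*
$$E^2\cong H_*(B;\mathcal S^I_*).$$
*Precisely, for any fixed $0<\hbar<\hbar_B$,*
$$E^2_{p,q}=\bigoplus_\sigma H_{j}\big(B;\mathcal S^{I,\sigma}_{p+q-j}\big),\qquad j=p-(2n+2)\lfloor\sigma/\hbar\rfloor .$$
*The spectral sequence is compatible with truncation maps, and converges conditionally to the homology of the completed complex. It converges strongly to $SH^I_*(E)$ itself in each of these cases:*

- **(a)** *$\hbar_B=\infty$.*
- **(b)** *$b-a<\hbar_B/16$. This always holds under (L).*
- **(c)** *$a>-\infty$, $E$ is exact, $\pi_1(F)\to\pi_1(E)$ is injective, and $2c_1=\kappa\,\omega$ on $\pi_2(E)$ with $\kappa\ge0$. Moreover, there are constants $c>\kappa\varepsilon$ and $c'$ such that each Reeb orbit of $\partial F$ of period $T$ that is contractible in $F$ has $|\mathrm{CZ}|\ge cT-c'$.*

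*In cases (a) and (b) it can be indexed as $E^2_{p,q}=H_p(B;\mathcal S^I_q)$. If $a=-\infty$ and the other conditions of (c) hold, the completion is the degreewise completion with respect to action.*

For aspherical $B$, case (a), dualised over a field, gives the spectral sequence of [O, Theorem A]. Case (a) also covers simply connected bases such as K3 with generic $J_B$. Case (c) treats monotone and Calabi–Yau total spaces over bases that do contain holomorphic spheres. Ritter's example shows that completion cannot be avoided there when $a=-\infty$.

Under (L) there is no condition on curvature or Chern classes. Since fibre actions scale with $\varepsilon$, any finite action window of the fibre is allowed once $\varepsilon$ is small. This covers every associated bundle $P\times_GF$, where a compact group $G$ preserves the Liouville form of $F$. Such a bundle with fibre $D^*Q$, induced by an effective isometric action on $Q$, is negative only if it is flat.

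For a Liouville domain $F$, let $c(F)$ be the infimum of those $c$ for which $SH^I(F)\to SH^{I+c}(F)$ vanishes for every $I$. Then $c(F)<\infty$ if and only if $SH(F)=0$. This observation is due to Irie [GS, Proposition 3.5].

**Theorem 2.** *Let $E$ be exact, suppose $c(F)<\infty$ over some field, and let $M>(2n+1)c(F)$.*

1. *If $E$ is negative and semipositive and $M\varepsilon<\hbar_B/16$, then $\varinjlim_b\varprojlim_a SH^{[a,b)}(E)=0$ over that field.*
2. *If $\beta(\pi_2(B))$ is discrete, then for all sufficiently small $\varepsilon$ the $\pi_1$-sensitive Hofer–Zehnder capacity of $(\operatorname{int}E,\omega)$ is at most $M\varepsilon$. Hence every closed contact type hypersurface in $\operatorname{int}E$ carries a closed characteristic.*

Part 1 extends the small-radius vanishing in [V] from discs to all fibres with $SH(F)=0$. Part 2 needs neither the asphericity nor the negativity assumed in [O, Theorem D]. For ball bundles in symplectic vector bundles, Lu [Lu] proved finiteness of the capacity over any base. What is new in Part 2 is the generality of the fibre.

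The use of a pseudo-gradient equation that projects to $B$ comes from [O]. Low-energy Floer theory in disc bundles appears in [U]. Our main new ingredients are Lemmas 5 and 6. We do not discuss how the higher differentials depend on auxiliary choices.

## 2. The Floer groups

### Conventions

Complete $E$ to $\widehat E$ using $Z$. On the cylindrical end $\{\rho\ge\varepsilon\}$ we have
$$\omega=\pi^*\beta+d(\rho\alpha),$$
and both $d\rho$ and $\alpha$ vanish on $\mathrm{Hor}$. Parallel transport is a symplectomorphism between fibres that preserves $\rho$ and $\alpha$. Let $R$ be the fibrewise Reeb field. A *period* means the period of a closed orbit of $R$.

We use $\omega(\cdot,X_H)=dH$, so that $X_{h(\rho)}=h'(\rho)R$. Two cappings of a loop are identified if $\pi^*\beta$, $\Omega$ and $c_1$ all vanish on their difference. Put
$$\mathcal A_H(x,\bar x)=\int_{\bar x}\omega-\int_0^1H_t(x)\,dt,\qquad \sigma(x,\bar x)=\int_{\bar x}\pi^*\beta .$$
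The grading is normalised so that a critical point of a small $H$ has the Morse index of $-H$.

Under (N), put $r=4\varepsilon$. Under (L), fix $r$ independent of $\varepsilon$ and so small that (1) holds for $\rho\le4r$, and take $\varepsilon_0\le r/4$. In both cases (1) holds on $W=E\cup\{\rho\le 4r\}$. Sublevel sets of $\rho$ always include $E$.

A *split* almost complex structure has the form $J^v\oplus J_B$. Here $J^v$ is compatible with $\Omega$ on the fibres. On $\{\rho\ge r\}$ it is a fixed cylindrical structure, so $d\rho\circ J=-\rho\alpha$ there. Split structures are $\omega$-tame. Every $J$ below is close to one fixed split structure, and $|\xi|^2=\omega(\xi,J\xi)$. The symbol $\|\cdot\|$ denotes the $L^2(S^1)$ norm.

We study the equation
$$u_s+J(u_t-X)=0,\qquad \mathcal E(u)=\iint|u_s|^2 .\tag{3}$$
Differentials and continuation maps go from $x_+=u(+\infty)$ to $x_-=u(-\infty)$.

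We use the standard transversality, compactness, gluing and orientation theory for (3), in semipositive manifolds or below the bubbling threshold [HS, FHS, MS]. As in [O, §4.2], $X$ need not be Hamiltonian. It suffices that the asymptotic operators are of the usual nondegenerate type and that the solutions have a priori energy and $C^0$ bounds.

### Confinement

**Lemma 3.** *Let $E$ be negative and $J$ split. Suppose that on a region in $\{\rho\ge r\}$ we have $X=\lambda(s)R+\xi$, with $\lambda'\le0$ and $\xi$ horizontal. Then solutions of (3) satisfy $\Delta(\rho\circ u)\ge-C\rho|\xi|_B^2$ there.*

*Proof.* Equation (3) gives $\rho_s=\rho\alpha(u_t)-\lambda\rho$ and $\rho_t=-\rho\alpha(u_s)$. Write $u_s^v,u_s^h$ for the vertical and horizontal parts of $u_s$. Then
$$\Delta\rho=d(\rho\alpha)(u_s,u_t-\lambda R)-\lambda'\rho=|u_s^v|^2+\rho\,d\alpha(u_s^h,J_Bu^h_s+\xi)-\lambda'\rho .$$
Now apply (2). ∎

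Fix $\lambda_0>0$ smaller than every period. The next argument follows Usher [U] and Hein [He].

**Lemma 4.** *Let $N=\{jr\le\rho\le(j+1)r\}$ with $j=1$ or $3$. Under (L) there is $e>0$, independent of $\varepsilon$, with the following property. Suppose that on $N$ the pair $(J,X)$ is sufficiently $C^0$-close to the split structure and $\lambda_0R$. Then every solution $u:\mathbb R\times S^1\to W$ meeting the middle level of $N$ has $\mathcal E(u)\ge e$.*

*Proof.* The geometry of $N$ does not depend on $\varepsilon$. Let $N'$ be its middle third. Trajectories of $\lambda_0R$ preserve $\rho$ and do not close up at time 1. By Gronwall's inequality and compactness, there is $\nu>0$ such that every loop $x$ meeting $N'$ satisfies $\int_{x^{-1}(N)}|\dot x-X|^2\ge\nu$. Hence $u^{-1}(N')$ has measure at most $\mathcal E(u)/\nu$.

The graph of $u$ is holomorphic for the almost complex structure that extends $J$ and sends $\partial_s$ to $\partial_t+X$. Over $N$ this structure is uniformly tamed by $\omega+C\,ds\wedge dt$. By the monotonicity lemma [Si, §4.3], the part of the graph over $N'$ has area at least some $c>0$. This area is also at most
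$$C\int_{u^{-1}(N')}(1+|u_s|^2)\le C(1+1/\nu)\,\mathcal E(u).\qquad∎$$

Set $\ell=\min(e/2,\hbar_B/16)$.

### Definition of the groups

Call $H$ *admissible* if $H=\lambda\rho+\mathrm{const}$ on $\{\rho\ge3r\}$. Under (N), $\lambda>0$ may be any number that is not a period. Under (L), we require $\lambda=\lambda_0$ and work on $W$.

For split $J$, Lemmas 3 and 4 keep the relevant trajectories in a compact subset of $\operatorname{int}W$. Under (N) this includes their bubbles, because $\rho$ is subharmonic on spheres wherever $\rho>r$. Under (L) there are no bubbles of energy at most $2\ell$. Indeed the fibres are exact, and by (1) a non-vertical sphere has area at least $\hbar_B/2$.

By Gromov compactness, these statements persist at bounded energy under small perturbations of $J$ in $\operatorname{int}W$. So $HF^I(H)$, generated by capped orbits with action in $I$, is defined for nondegenerate admissible $H$. We put
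$$SH^I(E)=\varinjlim_{H|_E<0}HF^I(H).$$
If $b=\infty$ and $E$ is not monotone, we take the direct limit over finite $b$. Under (N) our Hamiltonians are cofinal among those of [O], so this is the definition used there.

### The local system

For $z\in B$, let $\mathcal L_z$ be the set of capped loops in $\widehat E$ whose underlying loop lies in the fibre $\widehat F_z$. It covers a union of components of the loop space of $\widehat F_z$, and $\sigma$ is locally constant on it. Floer theory in the fibre, on this cover, gives $\mathcal S^I_z=\bigoplus_\sigma\mathcal S_z^{I,\sigma}$ by the same direct limit.

Under (N) the fibre inherits semipositivity from $E$. Under (L), fixing the slope $\lambda_0$ gives the usual groups of the Liouville domain. Indeed, Hamiltonians with a large slope that bend back to slope $\lambda_0$ very far out are cofinal, and the orbits at the bend have action below $I$.

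Parallel transport along a path $\gamma$ sweeps a loop through a cylinder on which both $\pi^*\beta$ and $\Omega$ vanish. It therefore induces an isomorphism $\Pi_\gamma$ of stalks that preserves $\sigma$ and degree.

A homotopy of paths gives a family $\phi_\tau$ of such symplectomorphisms. Given an admissible $H$, negative on $F$, choose another such $H'$ with $H'\ge H\circ\phi_\tau^{-1}$ for all $\tau$. The $\tau$-parametrised monotone continuation equation gives a chain homotopy between the maps for $\tau=0$ and $\tau=1$. Thus $\mathcal S^I$ is a local system.

## 3. Estimates for a fibred Floer equation

Choose a Morse function $f:B\to[0,1]$ with Morse charts $U_p$ whose coordinates are orthonormal at each critical point $p$. Let $V$ be its gradient for a Morse–Smale metric that is Euclidean in these charts. Then $df(V)\ge c|V|^2$ and $|df|\le C|V|$. Shrink the charts so that each flow line of index difference one meets them only in two radial rays at its ends.

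For every 1-form $\eta$ on $B$ and every loop $y$,
$$\Big|\int_y\eta\Big|\le C_\eta\|\dot y\|^2.\tag{4}$$
For short loops, subtract a constant form in a chart. For long loops the inequality is immediate.

### The equation in the base

**Lemma 5.** *For each finite $\Lambda<\hbar_B$ there is $\mu_0>0$ with the following property. Let $\mu(s)>0$ satisfy $\|\mu\|_{C^1}\le\mu_0$, and let $v$ be a finite energy solution of*
$$v_s+J_Bv_t=\mu(s)V(v)\tag{5}$$
*converging to critical points of $f$. Then $\beta(v):=\int v^*\beta$ satisfies*
$$0\le\beta(v)\le4\iint|v_s|_B^2 .$$
*If $\beta(v)\le\Lambda$, then $v_t\equiv0$.*

*Proof.* We have
$$\beta(v_s,v_t)=|v_t|^2+\mu\beta(V,v_t),\qquad |v_s|^2=|v_t|^2+\mu^2|V|^2-2\mu\langle J_Bv_t,V\rangle .$$
By (4), the $t$-integral of each mixed term is at most $C\mu_0\|v_t\|^2$ in absolute value. Put $D=\iint|v_t|^2$. For small $\mu_0$ we get
$$|\beta(v)-D|\le C\mu_0D\le D/2,\qquad \iint|v_s|^2\ge D/2 .$$
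This proves the inequalities. It also shows that $\beta(v)=0$ forces $v_t=0$.

Suppose now that $0<\beta(v_k)\le\Lambda$ for a sequence of solutions with $\mu_0\to0$. By (4),
$$\frac d{ds}\int_0^1 f(v_k)\,dt\ge c\mu\|V\|^2-C\|\partial_tv_k\|^2 .$$
So $\iint\mu|V|^2$ is bounded, and $\iint\mu^2|V|^2\to0$. The Dirichlet energy of $v_k$ is therefore at most $\Lambda+o(1)$.

The numbers $\max|dv_k|$ are bounded away from zero, since a sphere swept out by uniformly short loops is null-homotopic. Translate to a maximum point of $|dv_k|$, and rescale if the maxima are unbounded. A subsequence converges to a nonconstant $J_B$-holomorphic cylinder or plane of area at most $\Lambda$. Removal of singularities gives a sphere of area less than $\hbar_B$, a contradiction. ∎

### The equation in the total space

A *radial function* is an admissible function $h(\rho)$ that is constant on $E$ and affine for $\rho\ge r/2$.

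Trivialise $\widehat E$ over each $U_p$ by radial parallel transport. Given $\delta>0$, let $G_t$ be a function supported in $\{\rho<r\}$, with $\|G\|_{C^2}\le\delta^2$, that is independent of the base point in each of these trivialisations. The connection form vanishes at the centre of each $U_p$, so
$$|dG(\xi)|\le C\delta^2|V||\xi|\qquad(\xi\in\mathrm{Hor}).\tag{6}$$

Let $\chi(\rho)$ be a cutoff equal to 1 for $\rho\le2r$ and to 0 for $\rho\ge3r$. Define
$$K=h+G,\qquad H=K-\delta\chi\, f\circ\pi,\qquad X=X_K^v-\delta^2\chi J_B\widetilde V .$$
Here $\widetilde V$ is the horizontal lift of $V$. The two different powers of $\delta$ are essential: they let us absorb the curvature without assuming that it is small.

**Lemma 6.** *Fix $h$, and let $J$ be split. For small $\delta$, every loop $x$ in $W$ satisfies*
$$d\mathcal A_H(x)Y\ge\tfrac34\|Y\|^2,\qquad \|\dot x-X_H\|\le C_\delta\|Y\|,\qquad\text{where } Y=-J(\dot x-X).\tag{7}$$
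*If $x$ meets $\{\rho\ge r\}$, then $\|Y\|\ge\nu$, where $\nu>0$ does not depend on $\delta$.*

*Proof.* Since $\dot x=JY+X$,
$$d\mathcal A_H(x)Y=\|Y\|^2+\int\omega(Y,X-X_H).\tag{8}$$

Suppose first that $x$ meets $\{\rho\ge r\}$. No 1-periodic orbit of $h$ meets that set. So the Arzelà–Ascoli theorem gives $\|\dot x-X_h\|\ge2\nu$ for some $\nu=\nu(h)>0$. Both $X$ and $X_H$ differ from $X_h$ by $O(\delta)$. All the claims follow from (8) in this case.

Otherwise $\chi=1$ along $x$. Put $y=\pi\circ x$. Then $\pi_*Y=-J_B\dot y+\delta^2V$, so (1) and (4) give
$$2\|Y\|^2\ge\|\pi_*Y\|_B^2\ge\tfrac12\|\dot y\|^2+\delta^4\|V\|^2.\tag{9}$$
The vertical parts of $X$ and $X_H$ agree. The last term of (8) therefore equals
$$-\delta^2\!\int\omega(Y^h,J_B\widetilde V)-\int dG(Y^h)-\delta\!\int df(J_B\dot y)+\delta^3\!\int df(V).$$
By (4), (6) and (9), this is at least
$$-C\delta^2\|V\|\|Y\|-C\delta\|Y\|^2+c\delta^3\|V\|^2\ \ge\ -C'\delta\|Y\|^2 .$$
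This proves the first inequality in (7). The second follows from $|X-X_H|\le C\delta|V|$ and (9). ∎

By (7) and (9), $X$ and $X_H$ have the same 1-periodic orbits. They are the orbits of $K$ in the fibres over critical points of $f$. Choose $G$ so that these are nondegenerate in their fibres.

In the trivialisation over $U_p$, with base coordinate $z$, we have
$$X=\big(-\delta^2J_BV(z),\ X^v_K+O(|z|^2)\big).$$
So the asymptotic operator is the direct sum of those of $K|_{\widehat F_p}$ and of $-\delta^2f$ at $p$. It is nondegenerate, and the degree of the orbit is $\operatorname{ind}p$ plus its degree in $\mathcal L_p$.

The first inequality in (7) implies $\|Y\|\le C\|\dot x-X_H\|$. Linearising this at an orbit shows that $H$ is also nondegenerate. Finally, the two inequalities in (7) give
$$d\mathcal A_H(x)Y\ge\tfrac12\|Y\|^2\tag{10}$$
for every $J$ close enough to the split one.

### Continuation

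Let $h_1<h_2$ be radial functions with nondecreasing slopes and with data as above. Interpolate linearly, over $0\le s\le1$, from $(H_2,X_2)$ at the negative end to $(H_1,X_1)$ at the positive end.

On this interval, (8) gives
$$d\mathcal A_{H_s}(u_s)\ge\tfrac12\|u_s\|^2-C(\delta_1+\delta_2)^2 .$$
On the other hand, $-\iint\partial_sH_s\ge\min(H_2-H_1)$, which stays bounded away from zero as $\delta_1,\delta_2\to0$. Together with (10), this gives, for small $\delta_1,\delta_2$,
$$\mathcal E(u)\le2\big(\mathcal A(x_+)-\mathcal A(x_-)\big).\tag{11}$$

The bound persists under small perturbations of the homotopy. It also persists if either $X_i$ is replaced by $X_{H_i}$. For the $s$-independent equation it follows directly from (10).

**Lemma 7.** *Fix the radial functions and an energy bound $L$, with $L<e$ under (L). Let $J$ be split and the $\delta_i$ small. Then all solutions of energy at most $L$ of the fibred equation, and of its continuation version, lie in $\{\rho<2r\}$. In particular, their projections to $B$ solve (5).*

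*Proof.* Under (L), apply Lemma 4 with $j=1$.

Under (N), the solution lies in $W$ by the maximum principle. Let $\Sigma$ be a component of $\{\rho\circ u>r\}$, and let $(s_0,s_1)$ be its projection to $\mathbb R$. Lemma 6 gives $\|u_s\|\ge\nu$ for $s\in(s_0,s_1)\setminus[0,1]$. Hence $s_1-s_0\le1+L/\nu^2$.

Put $\delta=\max\delta_i$. By Lemma 3, the function
$$\rho\circ u+C\delta^4(s-s_0)(s-s_1)$$
is subharmonic on $\Sigma$. It is at most $r$ on $\partial\Sigma$. Therefore $\rho\circ u\le r+C\delta^4(1+L/\nu^2)^2<2r$. ∎

## 4. Proof of Theorem 1

Let $h_1<h_2<\cdots$ be a finite or infinite sequence of radial functions with nondecreasing slopes. If $b=\infty$ and $E$ is not monotone, we use at stage $i$ a finite window $[a,b_i)$, with $b_i\uparrow\infty$.

**Proposition 8.** *The data can be chosen, with arbitrarily small $\delta_i$, so that (3) with $X=X_i$ defines complexes $\mathcal C_i$ in the window $I$ and continuation maps $\mathcal C_i\to\mathcal C_{i+1}$ with the following properties.*

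1. *Suppose a solution from $x_+$ over $p$ to $x_-$ over $q$ contributes to one of these differentials or maps. Then either it lowers $\sigma$ by more than $\hbar$, or it preserves $\sigma$. In the latter case $q=p$ or $\operatorname{ind}q<\operatorname{ind}p$. In cases (a) and (b), $\sigma$ is always preserved.*
2. *The components that preserve $\sigma$ and $p$ are the Floer differentials and continuation maps, on $\mathcal L_p$, of the fibre Hamiltonians $K_i-\delta_if(p)$.*
3. *The component of the differential that preserves $\sigma$ and lowers $\operatorname{ind}p$ by one is $\sum_\gamma n_\gamma c_\gamma$. Here $\gamma$ runs over Morse trajectories and $n_\gamma$ is the Morse sign. The map $c_\gamma$ is parallel transport along $\gamma$ followed by a monotone continuation map.*
4. *Let $\mathcal D_i$ be the ordinary Floer complex of $H_i$ in the same window. There are maps $\mathcal C_i\to\mathcal D_{i+1}$ and $\mathcal D_i\to\mathcal C_{i+1}$. Up to chain homotopy, a composite from stage $i$ to stage $i+2$ does not depend on whether it passes through $\mathcal C_{i+1}$ or $\mathcal D_{i+1}$.*

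*Proof.* **Step 1: choice of the $\delta_i$.** The relevant solutions of index at most 2 at stage $i$ have an energy bound $L_i$ that does not depend on the small $\delta_j$.

For a finite window this is (11), with $L_i=2(b-a)$, and the windows $[a,b_i)$ are treated in the same way. If $\omega=\tau c_1$ on $\pi_2(E)$, then $\mathcal A-\frac\tau2\deg$ does not depend on the capping. It is uniformly bounded on the orbits, because $H_i\to h_i$ in $C^2$ as $\delta_i\to0$. So (11) again gives a bound.

Choose the $\delta_i$ so that (11) and Lemmas 5–7 apply, with $\Lambda=\hbar$. In cases (a) and (b), use $\Lambda=8L_i<\hbar_B$ instead. Each $\delta_i$ is subject to only finitely many conditions.

**Step 2: split $J$.** By Lemma 7, a solution $u$ projects to a solution $v$ of (5), and $\beta(v)=\sigma(x_+)-\sigma(x_-)$. By Lemma 5, either $\beta(v)>\Lambda$, or $v$ is a reparametrised flow line of $V$. Also $\beta(v)\le8\mathcal E(u)$, by Lemma 5 and (1). Together with the Morse–Smale condition, this gives assertion 1 for split $J$.

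Similarly, a holomorphic sphere is either vertical or has base area at least $\hbar_B$. Its base area is at most twice its energy. So assertion 1 also holds for broken solutions with bubbles, of total energy at most $L_i$.

Now fix a flow line $\gamma$, parametrised by $\gamma'=\delta^2V$, and trivialise $\gamma^*\widehat E$ by parallel transport. A map $u=(\gamma(s),w(s,t))$ solves (3) exactly when $w$ solves the continuation equation in the fibre for $(K-\delta f)|_{\widehat F_{\gamma(s)}}$. Such $w$ stay in $\{\rho\le r\}$ by the maximum principle. This homotopy is monotone, since (6) gives
$$\partial_s(K-\delta f)=\delta^2\big(dG(\widetilde V)-\delta\,df(V)\big)\le0 .$$
Over a constant $\gamma$ we obtain the equations in assertion 2.

Choose $(G,J^v)$ generically on the critical fibres, and extend them constantly over the $U_p$. Next choose them generically over the rest of the flow lines of index difference one. These are finitely many disjoint arcs. Finally, choose generic small perturbations of the homotopies between stages. The fibre moduli spaces in assertions 2 and 3 are then regular and have the usual compactness properties.

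They are also regular in the total space. The linearisation $D_u$ preserves vertical sections, where it equals $D_w$. The quotient operator is the linearisation of (5) at $\gamma$. Decompose it into Fourier modes in $t$. The constant mode is the Morse operator, which is surjective. On the remaining modes it is a small perturbation of the invertible operator $\partial_s+J_B\partial_t$.

Hence $D_u$ is surjective. Its determinant line is the tensor product of those of $D_w$ and of the Morse operator, compatibly with gluing. With product orientations, this gives assertions 2 and 3 for split $J$.

**Step 3: perturbing $J$.** Make small generic perturbations of all the almost complex structures, so that all moduli spaces are regular. The perturbed structures need not be split. By (11) and Section 2, the complexes and maps are defined.

Suppose assertion 1 failed for a sequence of perturbations tending to zero. Gromov–Floer compactness would give a broken split solution, with bubbles, that violates it. This contradicts Step 2.

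Next consider a limit of solutions counted in assertion 2 or 3. Its base area is zero. So its bubbles are vertical, and it projects to a constant or to a single flow line of index difference one. It is therefore a configuration in one of the generic fibre problems of Step 2, in a moduli space of dimension zero. Thus it is unbroken, has no bubbles, and is regular. By the implicit function theorem, the signed counts do not change under a small perturbation.

**Step 4: comparison.** The mixed maps in assertion 4 are defined by linear interpolation, and they satisfy (11).

Represent each of the two composites by a concatenated homotopy with a long middle section. Up to small generic perturbations, these homotopies differ only in the vector field. Interpolate linearly between the two vector fields.

For fixed $H$ and $J$, inequality (10) is a convex condition on $X$. It holds for both $X_{i+1}$ and $X_{H_{i+1}}$, so it holds throughout the middle section. On the two transition intervals, the proof of (11) applies unchanged. So the whole family satisfies (11). It is confined by Lemma 3 or Lemma 4 on $\{\rho\ge3r\}$. The parametrised moduli spaces give the required chain homotopy. ∎

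**Construction of the spectral sequence.** Take the $h_i$ negative on $E$ and cofinal. Under (N), take them convex and affine for $\rho\ge(1+\theta)\varepsilon$, for a fixed small $\theta>0$. By assertion 4,
$$\varinjlim H(\mathcal C_i)=\varinjlim H(\mathcal D_i)=SH^I(E).$$

Let $\mathcal C$ be the mapping telescope of the $\mathcal C_i$, so that $H(\mathcal C)=SH^I(E)$. Give a generator over $p$ the filtration degree
$$\operatorname{ind}p+(2n+2)\lfloor\sigma/\hbar\rfloor .$$
By assertion 1 this defines an exhaustive increasing filtration. A term that changes $\sigma$ lowers the filtration degree by at least $(2n+2)-2n=2$.

Since direct limits are exact, assertion 2 gives $E^1=\bigoplus_{p\in\operatorname{Crit}f}\mathcal S^I_p$. Monotone continuation maps induce the identity in the direct limit, so assertion 3 gives $d^1=\sum n_\gamma\Pi_\gamma$. This is the Morse complex of $B$ with coefficients in $\mathcal S^I$. The formula for $E^2$ follows.

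For finitely many windows we can use the same data. The truncation maps then preserve the filtration, and they induce the fibrewise truncation maps on $E^2$.

**Convergence.** The spectral sequence of an exhaustive filtration converges conditionally to the homology of the completion. It converges strongly to $H(\mathcal C)$ if the filtration is bounded below in each degree [Bo].

In cases (a) and (b), $\sigma$ is preserved. We can then filter by $\operatorname{ind}p\in\{0,\dots,2n\}$ alone.

In case (c), choose $\theta$ so that $\vartheta:=(1+\theta)\kappa\varepsilon/c<1$. A generator of degree $d$ lies near an orbit of some $h_i$. That orbit corresponds to a Reeb orbit of period $T$; for constant orbits put $T=\mathrm{CZ}=0$. Write its capping as a fibre capping plus a sphere $A$. By exactness $\sigma=\omega(A)$. Uniformly in $i$, we then have
$$d=\mathrm{CZ}+\kappa\sigma+O(1),\qquad|\mathcal A-\sigma|\le(1+\theta)\varepsilon T+O(1).$$
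The index hypothesis gives $cT\le\kappa|\sigma|+|d|+O(1)$. Hence
$$|\mathcal A-\sigma|\le\vartheta|\sigma|+C_d .$$
In degree $d$, therefore, $\sigma$ is bounded below on a set of generators exactly when $\mathcal A$ is. This proves strong convergence for $a>-\infty$, and it identifies the two completions for $a=-\infty$. ∎

## 5. Proof of Theorem 2

We use the following observation. A filtered map that vanishes on $E^1$ or $E^2$ strictly lowers the induced filtration on homology. So for filtrations indexed by $\{0,\dots,2n\}$, a composite of $2n+1$ such maps is zero on homology.

Since $E$ is exact, the action on a component of $\mathcal L_z$ is $\sigma$ plus $\varepsilon$ times the usual action for $(F,\Omega)$. Passing to this cover only unrolls the cyclic grading. So the vanishing that defines $c(F)$ also holds on $\mathcal L_z$, with shifts multiplied by $\varepsilon$.

### Part 1

Choose $l$ with $M\varepsilon<l<\hbar_B/16$. For a window of length $l$, the shift by $M\varepsilon/(2n+1)$ vanishes on $E^2$. By Theorem 1(b) and the observation, $SH^I(E)\to SH^{I+M\varepsilon}(E)$ is zero whenever $I$ has length $l$.

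Let $z\in SH^{[a,t)}$ with $t>a+l$. Its image in $SH^{[t-l+M\varepsilon,\,t+M\varepsilon)}$ factors through $SH^{[t-l,t)}$, so it is zero. By the exact sequence of a triple, the image of $z$ in $SH^{[a,t+M\varepsilon)}$ comes from $SH^{[a,\,t-(l-M\varepsilon))}$.

After finitely many repetitions, the image of $SH^{[a,b)}$ in $SH^{[a,b+M\varepsilon)}$ comes from $SH^{[a,a+l)}$. Hence
$$SH^{[a,b)}(E)\to SH^{[a+l,\,b+M\varepsilon)}(E)$$
is zero for all $a<b-l$. Taking the two limits proves Part 1.

### Part 2

We work under (L). Let $\beta(\pi_2(B))\subset\sigma_0\mathbb Z$ with $\sigma_0>0$.

We use the standard fact that a monotone homotopy induces an isomorphism on $HF^I$ if the endpoints of $I$ never meet the action spectrum [BPS, §4]. The same invariance holds, compatibly with truncation, when the endpoints move continuously. Degenerate Hamiltonians are handled by small perturbations.

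**A vanishing continuation map.** Put $k=2n+1$. Take $\lambda_0$ small, and choose non-periods $\lambda_0<\dots<\lambda_k$ and $\theta\in(0,1)$ such that
$$\lambda_{j+1}-\lambda_j>c(F),\qquad(1+\theta)\lambda_k<M .$$
Let $S=\rho/\varepsilon$. For a large number $N$, choose functions $g_0\le\dots\le g_k$ of $S$ such that $g_j$:

- vanishes for $S\le1$ and is strictly increasing for $S>1$;
- is convex on $[1,1+\theta]$ and has slope $\lambda_j$ on $[1+\theta,N]$;
- is concave on $[N,N+1]$ and has slope $\lambda_0$ afterwards.

Put $h_j=\varepsilon g_j$. An orbit of $h_j$ at level $S$ has action $\sigma+\varepsilon(Sg_j'-g_j)$, and
$$-(N+1)M\le Sg_j'-g_j<M .$$
The set of periods is closed. So orbits in $[N,N+1]$ have period at most $\lambda_j-\eta$, for some $\eta>0$ independent of $N$. For these orbits, $Sg_j'-g_j\le3\lambda_j-\eta(N+1)$. Fix $N$ so that this is less than $-2$.

Let $I=[-\varepsilon,(2M+1)\varepsilon)$. Take $\varepsilon\le\varepsilon_0$ so small that
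$$(N+1)\varepsilon\le r/2,\qquad (2M+2)\varepsilon<\ell,\qquad ((N+3)M+2)\varepsilon<\sigma_0 .$$
Then only orbits with $\sigma=0$ have action in $I$, and the orbits in $[N,N+1]$ do not.

In the fibre, $HF^I(h_j)$ is therefore the usual group $SH^{(-\infty,\lambda_j)}(F)$ on the relevant components. The map from stage $j$ to stage $j+1$ is zero there, since $\lambda_{j+1}-\lambda_j>c(F)$.

Add tiny constants to make the sequence strictly increasing, and repeat its first and last terms in the same way. Proposition 8 and the observation show that the composite of the fibred maps vanishes. By assertion 4 of that proposition,
$$HF^I(h_0)\to HF^I(h_k)\quad\text{is zero.}\tag{12}$$

**The contradiction.** Suppose the capacity exceeds $M\varepsilon$. Then there is $Q\in C_c^\infty(\operatorname{int}E)$ with $-m\le Q\le0$ and $m>M\varepsilon$, equal to $-m$ on an open set, with no nonconstant contractible orbit of period at most 1. Scaling $Q$ down, we may assume $m\le2M\varepsilon$.

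For $0\le\tau\le1$, the endpoints of $I$ avoid the spectrum of $h_j+\tau Q$. So (12) implies that
$$HF^I(h_0+Q)\to HF^I(h_k+Q)\quad\text{is zero.}$$

Choose a regular value $a'\in(M\varepsilon,m)$ of $-Q$, and put $I'=[a',(2M+1)\varepsilon)$. Along the linear homotopy from $h_0+Q$ to $h_k+Q$, no orbit outside $E$ has action in the closure of $I'$. Hence $HF^{I'}(h_0+Q)\to HF^{I'}(h_k+Q)$ is an isomorphism. Truncation commutes with continuation, so
$$HF^{\tau I}(h_0+\tau Q)\to HF^{\tau I'}(h_0+\tau Q)\tag{13}$$
is zero for $\tau=1$.

For $0<\tau\le1$, all contractible 1-periodic orbits of $h_0+\tau Q$ are constant, and the endpoints of both windows avoid the spectrum. So (13) is zero for every such $\tau$.

As $\tau\to0$, the trajectories in these windows have energy $O(\tau)$. They therefore consist of loops close to constant loops in $E$, where $h_0+\tau Q$ is $C^2$-small. In this situation Floer homology agrees with Morse homology [SZ, §7]. On the summand of trivial cappings, (13) is thus the natural map
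$$H_*(E,\partial E)\to H_*(E,\{-Q<a'\}).$$
This map does not kill the fundamental class, because $\{-Q>a'\}$ is a nonempty open subset of $\operatorname{int}E$. This contradiction proves the capacity bound.

Finite capacity gives closed characteristics on almost every level of a thickened closed hypersurface [MaS]. For a contact type hypersurface, the nearby levels of the Liouville flow have conjugate characteristic foliations. So the hypersurface itself carries a closed characteristic. ∎
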